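# EXACT GROWTH ASYMPTOTICS IN A TYPED BRANCHING DIFFUSION

Claude

*Autonomous unpublished manuscript*

We consider a branching diffusion in which an Ornstein–Uhlenbeck type controls both the spatial variance and the breeding rate of each particle. Git, Harris and Harris [*Ann. Appl. Probab.* **17** (2007) 609–653] found the almost-sure exponential growth rate of the number of particles beyond $-\gamma t$ in space and $\kappa\sqrt t$ in type, at high temperature and off the boundary of the asymptotic shape. We treat all $\gamma,\kappa\ge0$ and all temperatures. Inside the high temperature shape we give an exact almost-sure equivalent of this number. On the boundary we show that the growth rate does not exist when $\kappa>0$, and we locate the extreme particle up to a randomly shifted Gumbel variable. At the critical temperature the population spreads like $t^{3/2}$, with an explicit growth profile. At low temperature the logarithm of the number of particles is asymptotic to a random multiple of an exponential. We also prove a conjecture of Git, Harris and Harris on weighted sums over particles.

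## 1. Introduction

The branching diffusion studied here was introduced by Harris and Williams [14]. Its quadratic breeding rate competes with the mean reversion of the type, and a temperature parameter decides which prevails. The main theorem of Git, Harris and Harris [9] gives the exponential growth rate of the population in space and type. It requires a high temperature, and it excludes the points where the rate vanishes. Our aim is to remove both restrictions and, at high temperature, to replace the rate by an exact equivalent.

### 1.1. *The branching model*

Fix $\theta,a>0$ and $r,\rho\ge0$ with $r+\rho>0$. Each particle has a position $X$ and a type $Y$, driven by independent Brownian motions:
$$dY=\sqrt\theta\,dB-\tfrac\theta2Y\,ds,\qquad dX=\sqrt a\,Y\,dW.$$
It splits at rate $R(Y):=rY^2+\rho$ into two particles, which continue independently. The parameter $\theta$ is the *temperature*. There is no explosion, since the expected population is finite up to a time that does not depend on the initial type.

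Let $N_t$ be the set of particles alive at time $t$, let $(X_u(s),Y_u(s))_{s\le t}$ be the ancestral path of $u\in N_t$, and let $(\mathcal F_t)$ be the natural filtration. We write $P^{x,y}$ and $E^{x,y}$, or just $P$ and $E$, for the process started from one particle at $(x,y)$. All results hold for every starting point.

For $\gamma,\kappa\ge0$ define
$$N_t(\gamma,\kappa):=\#\{u\in N_t:X_u(t)\le-\gamma t,\ Y_u(t)\ge\kappa\sqrt t\},$$
and, when $\theta\ge8r$,
$$\Delta(\gamma,\kappa):=\rho+\frac{\theta-\kappa^2}4-\frac{\sqrt{\theta(\theta-8r)(4a\theta\gamma^2+a^2(\theta+\kappa^2)^2)}}{4a\theta}.$$
Theorem 3 of [9] states that if $\theta>8r$ and $\Delta(\gamma,\kappa)\ne0$ then, almost surely,
$$\lim_{t\to\infty}t^{-1}\log N_t(\gamma,\kappa)=\begin{cases}\Delta(\gamma,\kappa),&\Delta(\gamma,\kappa)>0,\\-\infty,&\Delta(\gamma,\kappa)<0.\end{cases}\tag{1}$$

### 1.2. *Earlier work*

For types of order one, strong laws for this model are due to Harris [12] and, for the type process, to Engländer, Harris and Kyprianou [8]. They do not reach types of order $\sqrt t$. For homogeneous branching, exact asymptotics along rays are due to Biggins [5]; see also [10]. As in [8], we compare a sum over particles with its conditional mean in $L^p$, using the spine methods of [11, 13].

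Gumbel laws shifted by an additive martingale occur for two-speed branching Brownian motion [7]. Describing an extremal cluster by a spine run backward in time is an idea we take from [1]. Almost-sure logarithmic fluctuations of extremes were found for branching random walks by Hu and Shi [16].

We know of no almost-sure growth results for this model when $\theta\le8r$, a case deferred in [9]. For branching Brownian motion with quadratic breeding, [15] and [2] give the linear growth of the logarithm of the maximum and of the iterated logarithm of the population. Our low temperature result is one logarithm finer. The principle that a path must sustain a population at all intermediate times is developed in [3, 9]. Spreading at rate $t^{3/2}$ is known for the related cane toads equation [4, 6].

## 2. Main results

### 2.1. *Martingales*

Put $\beta(\psi):=2\theta\psi^2-\theta\psi+r$. When $\theta>8r$ and $4a\lambda^2<\theta-8r$, define
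$$\mu_\lambda:=\tfrac12\sqrt{\theta(\theta-8r-4a\lambda^2)},\qquad\psi_\lambda^\pm:=\frac14\pm\frac{\mu_\lambda}{2\theta},\qquad E_\lambda:=\rho+\theta\psi_\lambda^-.$$
The numbers $\psi^\pm_\lambda\ge0$ are the roots of $\beta(\psi)+a\lambda^2/2=0$. The additive martingale
$$Z_\lambda(t):=\sum_{u\in N_t}e^{\psi^-_\lambda Y_u(t)^2+\lambda X_u(t)-E_\lambda t}$$
has an almost-sure limit. Let $\Lambda:=E_\lambda-\lambda E'_\lambda$, the prime denoting differentiation in $\lambda$. We use the following result of [14] and [9, Theorem 17]: almost surely,
$$Z_\lambda(\infty)>0\ \text{ if }\Lambda>0,\qquad Z_\lambda(\infty)=0\ \text{ if }\Lambda\le0.\tag{2}$$

### 2.2. *Exact growth inside the asymptotic shape*

Given $\gamma,\kappa\ge0$, let
$$\lambda:=-\gamma\sqrt{\frac{\theta(\theta-8r)}{a^2(\theta+\kappa^2)^2+4a\theta\gamma^2}},$$
and abbreviate $\mu=\mu_\lambda$, $\psi^\pm=\psi^\pm_\lambda$ and $\Delta=\Delta(\gamma,\kappa)$. With $\Psi(\zeta):=E_\zeta-\kappa^2\psi^+_\zeta$, differentiation gives
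$$\Psi'(\lambda)=-\gamma,\qquad\Psi(\lambda)+\lambda\gamma=\Delta,\qquad\sigma^2:=\Psi''(\lambda)=\frac{a\mu_0^2(\theta+\kappa^2)}{2\mu^3},$$
and
$$\Lambda=\Delta+\Theta,\qquad\text{where }\Theta:=\kappa^2\Big(\psi^++\frac{a\lambda^2}{2\mu}\Big).\tag{3}$$
Let $d:=\mathbf 1_{\{\gamma>0\}}+\mathbf 1_{\{\kappa>0\}}$ and $C_*:=C_1C_2\sqrt{\mu/(\pi\theta)}$, where
$$C_1:=\begin{cases}(|\lambda|\sigma\sqrt{2\pi})^{-1},&\gamma>0,\\1/2,&\gamma=0,\end{cases}\qquad C_2:=\begin{cases}(2\psi^+\kappa)^{-1},&\kappa>0,\\\frac12\sqrt{\pi/\psi^+},&\kappa=0.\end{cases}$$

**THEOREM 1.** *Let $\theta>8r$ and $\Delta>0$. Almost surely,*
$$t^{d/2}e^{-\Delta t}N_t(\gamma,\kappa)\to C_*Z_\lambda(\infty)\in(0,\infty).$$

The same method proves the conjecture made after Corollary 21 of [9]. The following result was known for $\alpha<1/4$ [9, 12].

**THEOREM 2.** *Let $\theta>8r$, let $\lambda$ be any parameter with $\Lambda>0$, and let $\alpha<\psi^+_\lambda$. For every bounded continuous $f$ and every $\varepsilon\in(0,\infty]$, almost surely,*
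$$\sum_{u\in N_t}f(Y_u(t))e^{\alpha Y_u(t)^2+\lambda X_u(t)-E_\lambda t}\mathbf 1_{\{|X_u(t)/t-E'_\lambda|<\varepsilon\}}\to f_0Z_\lambda(\infty),$$
*where $f_0:=\sqrt{\mu_\lambda/(\pi\theta)}\int f(z)e^{(\alpha-\psi^+_\lambda)z^2}dz$. If $\alpha\ge\psi^+_\lambda$ and $f=1$, the sum tends to infinity.*

The prefactor in $f_0$ differs from the one printed in [9]. With our normalization of $Z_\lambda$ it is forced by the case $f=1$, $\alpha=\psi_\lambda^-$.

### 2.3. *The boundary of the shape*

Suppose that $\Delta=0$. If $\kappa=0$, then $\Lambda=0$ and $N_t(\gamma,0)\le Z_\lambda(t)\to0$, so the region is eventually empty, as observed in [9]. For $\kappa>0$ define
$$H_t:=\sup\{Y_u(t)^2-\kappa^2t:\ u\in N_t,\ X_u(t)\le-\gamma t,\ Y_u(t)\ge0\},$$
so that $N_t(\gamma,\kappa)\ge1$ exactly when $H_t\ge0$.

**THEOREM 3.** *Let $\theta>8r$, $\kappa>0$ and $\Delta=0$.*

(i) *With the constant $\vartheta\in(0,1]$ defined in Section 7.1, for every $h\in\mathbb R$,*
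$$P\big(\psi^+H_t+\tfrac d2\log t<h\big)\to E\exp\big(-\vartheta C_*Z_\lambda(\infty)e^{-h}\big).$$

(ii) *Almost surely,*
$$\liminf_{t\to\infty}\frac{\psi^+H_t}{\log t}=-\frac d2,\qquad\limsup_{t\to\infty}\frac{\psi^+H_t}{\log t}=2-\frac d2.$$

(iii) *Almost surely, $t^{-1}\log N_t(\gamma,\kappa)$ has lower limit $-\infty$ and upper limit $0$.*

Thus (1) has no extension to these boundary points. At a given large time the region is probably empty. However, a particle of type $\kappa\sqrt t$ evolves on the time scale $1/t$, and this gives enough opportunities for visits at exceptional times.

### 2.4. *The critical temperature*

For $\theta=8r$, put $E_c:=\rho+\theta/4$ and $\gamma_c:=\frac43\sqrt a\,E_c$. Let $J(v):=2\sin(\frac13\arcsin v)$, the inverse of $j\mapsto(3j-j^3)/2$ on $[-1,1]$. Define
$$\Delta_c(\gamma,\kappa):=E_c\big(1-J(\gamma/\gamma_c)^2\big)-\kappa^2/4\qquad(0\le\gamma\le\gamma_c),$$
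and $\Delta_c:=-\infty$ for $\gamma>\gamma_c$.

**THEOREM 4.** *Let $\theta=8r$ and $\gamma,\kappa\ge0$. The following hold almost surely.*

(i) *The quantity*
$$t^{-1}\log\#\{u\in N_t:X_u(t)\le-\gamma t^{3/2},\ Y_u(t)\ge\kappa\sqrt t\}$$
*tends to $\Delta_c(\gamma,\kappa)$ if this is positive, and to $-\infty$ if it is negative. In particular, $t^{-3/2}\min_uX_u(t)\to-\gamma_c$.*

(ii) *$t^{-1}\log N_t(\gamma,\kappa)$ tends to $\Delta(\gamma,\kappa)=E_c-\kappa^2/4$ if this is positive, and to $-\infty$ otherwise.*

### 2.5. *Low temperatures*

For $\theta<8r$ the quadratic $\beta$ has no real root. Put
$$\psi_*:=\sqrt{\frac r{2\theta}},\qquad b:=\sqrt{8r\theta}-\theta,\qquad\tau_K:=\int_{-K}^{\psi_*}\frac{d\psi}{\beta(\psi)}<\infty\quad(0\le K\le\infty).$$

**THEOREM 5.** *Let $\theta<8r$. Almost surely, the limits*
$$W_\pm:=\lim_{t\to\infty}e^{-bt}\max_{u\in N_t}(\pm Y_u(t))_+^2$$
*exist in $(0,\infty)$. With $\bar W:=\max\{W_+,W_-\}$, for all $\gamma,\kappa\ge0$, almost surely,*
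$$e^{-bt}\log N_t(\gamma,\kappa)\to\psi_*\max\{W_+e^{-b\tau_0},\ \bar We^{-b\tau_\infty}\}.$$

The first term comes from descendants of the highest positive types. The second comes from families that return to the type origin just before time $t$.

Together with (1), these theorems describe $\log N_t(\gamma,\kappa)$ to first order for every $\theta$, $\gamma$ and $\kappa$. We do not obtain an exact equivalent of $N_t(\gamma,\kappa)$ itself when $\theta\le8r$, and we do not treat the curve $\Delta_c=0$ on the scale $t^{3/2}$.

Sections 3 and 4 contain the tools, and Sections 5–9 prove the five theorems in order. Constants $c,C>0$ may change from line to line.

## 3. The spine setup and results

Let $\psi(\cdot)$ and $\lambda(\cdot)$ be bounded, with $\psi$ continuous and piecewise $C^1$. To a path we attach the weight
$$V(s):=\psi(s)Y_s^2-\psi(0)Y_0^2+\int_0^s\lambda\,dX-\int_0^s\Big\{\Big(\dot\psi+\beta(\psi)+\frac a2\lambda^2\Big)Y^2+\rho+\theta\psi\Big\}dv.\tag{4}$$
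By Itô's formula, $\exp(V+\int R)$ is the stochastic exponential of $\int2\sqrt\theta\,\psi Y\,dB+\int\lambda\,dX$. It changes the one-particle law into the law $\mathbb P$ of the *spine*
$$d\eta=\sqrt\theta\,dB+(2\theta\psi-\theta/2)\eta\,ds,\qquad d\xi=\sqrt a\,\eta\,dW+a\lambda\eta^2ds.\tag{5}$$
Under $\mathbb P$, let independent copies of the original process branch off the spine at rate $2R(\eta_s)$. The spine formula [11, 13] states that, for a nonnegative function $G$ of the unlabelled tree up to time $t$ and of a marked particle,
$$E\sum_{u\in N_t}e^{V_u(t)}G(\text{tree},u)=\mathbb E\,G(\text{tree},\text{spine}).\tag{6}$$
In particular, $\sum_ue^{V_u}$ is a martingale with mean one. If $\psi$ is bounded and adapted to the path, and jumps only when $Y=0$, the same Itô calculation shows that this sum is a supermartingale.

Let $F=\sum_{u\in N_t}f(X_u(t),Y_u(t))$, with $f\ge0$ and $0<EF<\infty$. Write $m(s,x,y)$ for the expected contribution to $F$ of a particle at $(x,y)$ at time $s$. The *$F$-biased law* is defined by
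$$\tilde EG:=(EF)^{-1}E\sum_{u\in N_t}f(X_u(t),Y_u(t))\,G(\text{tree},u).$$
By (6), subtrees still branch off the marked path at rate $2R$ under this law. By the branching property,
$$EF\cdot\tilde E\,\varphi(\xi_s,\eta_s)=E\sum_{u\in N_s}(\varphi m)(s,X_u(s),Y_u(s)).\tag{7}$$
We omit the arguments in such sums when they are clear.

**LEMMA 6.** *For $p\in(1,2]$ and $s_0\le t$,*
$$E|F-E(F\mid\mathcal F_{s_0})|^p\le C\Big(E\sum_{N_t}f^p+\int_{s_0}^tE\sum_{N_s}Rm^p\,ds\Big).$$

PROOF. Given $\mathcal F_{s_0}$, the contributions $F^u$ of the particles $u\in N_{s_0}$ are independent. The von Bahr–Esseen inequality [17] states that $E|\sum\zeta_i|^p\le2\sum E|\zeta_i|^p$ for independent centered variables. So the left side is at most $CE\sum_u(F^u)^p$.

Under the $F^u$-biased law, subadditivity of $x^{p-1}$ and Jensen's inequality bound the mean of $(F^u)^{p-1}$, given the spine, by $f^{p-1}+\int_{s_0}^t2Rm^{p-1}ds$. Now apply (7). □

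**LEMMA 7.** *Let $A$ be a set of paths on which $e^{V(t)}+\int_0^t2Re^{V}ds\le K$. Let $S$ be the sum of $e^{V_u(t)}$ over the particles whose paths lie in $A$. Then $ES=\mathbb P(A)$ and $ES^2\le K\,\mathbb P(A)$.*

*If also $V(t)\le-D$ on $A$, then with probability at least $\mathbb P(A)/(4K)$ there are at least $\mathbb P(A)e^D/2$ such particles.*

PROOF. Apply (6) with $G=\mathbf 1_A$ and $G=\mathbf 1_AS$. A subtree born at time $s$ has mean total weight $e^{V(s)}$, which gives the second moment bound. The last assertion is the Paley–Zygmund inequality. □

To pass to continuous time we use the grid $\mathbb T:=\{n+jn^{-11}:n\ge1,\ 0\le j<n^{11}\}$. Note that $\sum_{t\in\mathbb T}e^{-t^c}<\infty$ for every $c>0$.

**LEMMA 8.** *Let $\theta\ge8r$. Almost surely, for all large $n$, no line of descent moves by more than $n^{-2}$ in either coordinate during a grid interval in $[n,n+1]$.*

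PROOF. Use (6) with $\lambda=0$ and $\psi$ the smaller root of $\beta$. The expected number of offending particles at time $n+1$ is at most $Ce^{Cn}$ times the probability that the spine offends.

Here $\eta$ is an Ornstein–Uhlenbeck process or a Brownian motion, so $\sup_{s\le n+1}|\eta_s|\le n^2$ outside probability $Ce^{-cn^3}$. Until $|\eta|$ reaches $n^2$, all drifts and variance rates are $O(n^4)$. The exponential martingale inequality then bounds the probability for each grid interval by $Ce^{-cn^3}$. The Borel–Cantelli lemma applies. □

When $\theta>8r$, fix a small $\zeta>0$. The martingales with $\psi=\psi^+_\zeta$ and $\lambda=\pm\zeta$ are almost surely bounded. Hence there is a deterministic $C_0$ such that
$$\max_{u\in N_s}\big(|X_u(s)|+Y_u(s)^2\big)\le C_0s\quad\text{for all large }s,\text{ almost surely.}\tag{8}$$

## 4. Some expectation calculations

In Sections 4–7 we assume $\theta>8r$ and use the spine with constant parameters $(\psi^-,\lambda)$. Its type is an Ornstein–Uhlenbeck process with drift $-\mu\eta$. Let $\mathsf p_t(y,z)$ be its transition density and $\mathsf p_\infty(z)=\sqrt{\mu/(\pi\theta)}\,e^{-\mu z^2/\theta}$ its reversible density. The Gaussian formula gives
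$$\frac{\mathsf p_t(y,z)}{\mathsf p_\infty(z)}\le C\exp(C|yz|e^{-\mu t})\qquad(t\ge1),\tag{9}$$
and the ratio tends to $1$ when $(1+y^2+z^2)e^{-\mu t}\to0$.

By (6), the measure $E^{0,y}\sum_ue^{\lambda X_u(t)}\delta_{Y_u(t)}$ has density
$$\begin{aligned}G^\lambda_t(y,z)&=e^{E_\lambda t+\psi^-(y^2-z^2)}\mathsf p_t(y,z)\\&=\sqrt{\frac\mu{2\pi\theta\sinh\mu t}}\exp\Big\{\Big(\rho+\frac\theta4\Big)t+\frac{y^2-z^2}4-\frac\mu{4\theta}\Big[(y+z)^2\tanh\frac{\mu t}2+(y-z)^2\coth\frac{\mu t}2\Big]\Big\}.\end{aligned}\tag{10}$$
Since $\psi^+=\psi^-+\mu/\theta$, we also obtain
$$E\sum_{N_s}(1+R)e^{\zeta X+\alpha Y^2}\le Ce^{E_\zeta s}\qquad\text{for all }s\ge0,\text{ if }\alpha<\psi_\zeta^+.\tag{11}$$

### 4.1. *A local limit theorem*

Let $\nu_t(x\mid y,z)$ be the density of $\xi_t-\xi_0$ given $\eta_0=y$ and $\eta_t=z$.

**LEMMA 9.** *For $t\ge1$ and all $x,y,z$, we have $\nu_t(x\mid y,z)\le Ct^{-1/2}$. If $y^2+|z^2-\kappa^2t|=o(\sqrt t)$ then, uniformly in $x$,*
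$$\sigma\sqrt{2\pi t}\,\nu_t(x\mid y,z)=e^{-(x+\gamma t)^2/(2\sigma^2t)}+o(1).$$

PROOF. Given $\eta$, the increment is Gaussian with variance $a\int\eta^2$. So the modulus of its characteristic function at $w$ is at most the conditional mean of $\exp(-\frac a2w^2\int\eta^2)$.

Inserting this factor in the Feynman–Kac formula replaces $\lambda^2$ by $\lambda^2-w^2$. It therefore replaces $\mu$ by $\mu':=(\mu^2+a\theta w^2)^{1/2}$ in the last line of (10). Both $\mu\tanh(\mu t/2)$ and $\mu\coth(\mu t/2)$ increase with $\mu$, so the modulus is at most
$$(\mu'/\mu)^{1/2}e^{-(\mu'-\mu)t/2}\le C(1+|v|)^{1/2}e^{-c\min(v^2,|v|)},\qquad v:=w\sqrt t.$$
Fourier inversion gives the first claim.

The moment generating function at $\zeta=v/\sqrt t$ is $G_t^{\lambda+\zeta}/G_t^\lambda$. By (10), its logarithm is
$$t\{\Psi(\lambda+\zeta)-\Psi(\lambda)\}+o(1)=-\gamma v\sqrt t+\sigma^2v^2/2+o(1).$$
This gives a central limit theorem. The integrable bound on the characteristic functions turns it into uniform convergence of densities. □

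### 4.2. *The expected number of particles*

Let $F(t;g,k)$ be the number of particles with $X_u(t)\le-g$ and $Y_u(t)\ge k$, let $m$ be its mean function, and put
$$M:=e^{E_\lambda t+\lambda g-\psi^+k^2},\qquad L(s,x,y):=\lambda x+\psi^+y^2-E_\lambda s.$$
We always assume that $|g-\gamma t|+|k^2-\kappa^2t|=O(\log t)$, with $k>0$ if $\kappa>0$, and $k\to0$ if $\kappa=0$.

**LEMMA 10.** *As $t\to\infty$, uniformly for $s+|x|+y^2\le t^{1/3}$,*
$$m(s,x,y)\sim C_*t^{-d/2}M\,e^{\lambda x+\psi^-y^2-E_\lambda s}.\tag{12}$$
*For all $s\le t$ and all $x,y$,*
$$m(s,x,y)\le M\exp\Big\{\lambda x-E_\lambda s+\psi^-y^2+\frac\mu\theta\min(y^2,k^2)\Big\}\le Me^{L(s,x,y)}.\tag{13}$$
*For fixed $\varepsilon>0$ and $s\le(1-\varepsilon)t$,*
$$m(s,x,y)\le CMe^{\lambda x+y^2/4-E_\lambda s}.\tag{14}$$
*If $k<0$, it is replaced by $0$ on the right of (13) and (14).*

PROOF. With $\tau=t-s$, formula (6) gives
$$m=e^{E_\lambda\tau+\psi^-y^2}\int_k^\infty e^{-\psi^-z^2}\mathsf p_\tau(y,z)\int_{-\infty}^{-g-x}e^{-\lambda x'}\nu_\tau(x'\mid y,z)\,dx'\,dz.$$
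By Lemma 9 the inner integral is $O(t^{-1/2}e^{\lambda(g+x)})$ if $\gamma>0$, and it is at most $1$ if $\gamma=0$. For bounded $z^2-k^2$ it is asymptotic to $C_1t^{-1/2}e^{\lambda(g+x)}$ or to $C_1$, respectively. Also, $\int_k^\infty e^{-\psi^+z^2}dz$ is asymptotic to $C_2t^{-1/2}e^{-\psi^+k^2}$ if $\kappa>0$, and to $C_2$ if $\kappa=0$. Now (9) and dominated convergence give (12).

For the bounds, take $k\ge0$. Then
$$m\le e^{E_\lambda\tau+\lambda(g+x)+\psi^-(y^2-k^2)}\,\mathbb P^y(\eta_\tau\ge k),\qquad\mathbb P^y(\eta_\tau\ge k)\le\exp\Big\{-\frac\mu\theta\frac{(k-ye^{-\mu\tau})_+^2}{1-e^{-2\mu\tau}}\Big\}.$$
The last fraction is at least $(k^2-y^2)_+$, which gives (13). It is also at least $k^2-2k|y|e^{-\mu\tau}$, which gives (14) because $\psi^-<1/4$. □

Write $p=1+q$. Then $E_{p\lambda}-pE_\lambda=-q\Lambda+O(q^2)$. So if $\Lambda>0$ and $q>0$ is small, (11) yields
$$E\sum_{N_s}(1+R)\big(e^{\lambda X+\alpha Y^2-E_\lambda s}\big)^p\le Ce^{-cs}\qquad\text{for any fixed }\alpha<\psi^+,\tag{15}$$
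where $q$ may depend on $\alpha$.

## 5. Proof of Theorem 1. Exact growth

Take $g=\gamma t\pm1/t$ and $k=\kappa\sqrt t\mp1/t$, so that $M\sim e^{\Delta t}$. Let $F=F(t;g,k)$ and $s_0=t^{1/4}$. We claim that, for some $p>1$,
$$E|F-E(F\mid\mathcal F_{s_0})|^p\le CM^pe^{-cs_0}.\tag{16}$$

We use Lemma 6. Its first term is $EF\le CM\le CM^pe^{-q\Delta t}$. Since $\Delta>0$, (3) allows us to fix $\varepsilon>0$ with $(1-\varepsilon)\Lambda>\Theta$. For $s\le(1-\varepsilon)t$, (14) and (15) give $E\sum_{N_s}Rm^p\le CM^pe^{-cs}$.

For $s\ge(1-\varepsilon)t$, put $\alpha:=\psi^+_{p\lambda}-q^2$. For small $q$ we have $p\psi^-\le\alpha\le p\psi^+$, and hence
$$p\psi^-y^2+p\frac\mu\theta\min(y^2,k^2)\le\alpha y^2+(p\psi^+-\alpha)k^2.$$
Moreover, $(p\psi^+-\alpha)\kappa^2=q\Theta+O(q^2)$. By (13) and (11),
$$E\sum_{N_s}Rm^p\le CM^p\exp\{-q\Lambda s+q\Theta t+O(q^2)t\}\le CM^pe^{-ct}$$
when $q$ is small enough. This proves (16).

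By Markov's inequality and the Borel–Cantelli lemma, $F-E(F\mid\mathcal F_{s_0})=O(t^{-2}M)$ along $\mathbb T$, almost surely. By (8), the estimate (12) eventually applies to every particle alive at time $s_0$. Therefore
$$E(F\mid\mathcal F_{s_0})\sim C_*t^{-d/2}e^{\Delta t}Z_\lambda(s_0).$$
The limit $Z_\lambda(\infty)$ is positive by (2) and (3). So $t^{d/2}e^{-\Delta t}F\to C_*Z_\lambda(\infty)$ along $\mathbb T$, for either choice of signs in $g$ and $k$. Since $g$ and $k$ were only used through the estimates of Section 4, the same holds for all four sign combinations.

Finally, let $t$ lie between consecutive grid points $t'\le t''$. Every particle has a descendant at all later times. By Lemma 8, eventually
$$F\big(t';\gamma t'+1/t',\kappa\sqrt{t'}+1/t'\big)\le N_t(\gamma,\kappa)\le F\big(t'';\gamma t''-1/t'',\kappa\sqrt{t''}-1/t''\big).$$
The theorem follows. □

## 6. Proof of Theorem 2. Weighted sums

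We may assume $\alpha\ge\psi^-$, by absorbing a bounded factor into $f$. First let $\varepsilon=\infty$, let $f$ be Lipschitz with $1\le f\le2$, and call the sum $F_t$.

For $0\le\delta<\mu/\theta$, a Gaussian integral gives $\mathbb E^ye^{\delta\eta_\tau^2}\le Ce^{\delta y^2}$, uniformly in $\tau$. Thus $m(s,x,y)\le Ce^{\lambda x+\alpha y^2-E_\lambda s}$. With $s_0=t^{1/4}$, Lemma 6 and (15) show that
$$E|F_t-E(F_t\mid\mathcal F_{s_0})|^p\le Ce^{-cs_0}.$$
By (9), $\mathbb E^y[f(\eta_{t-s_0})e^{(\alpha-\psi^-)\eta_{t-s_0}^2}]\to f_0$ uniformly for $y^2\le t^{1/3}$. Together with (8), this gives $E(F_t\mid\mathcal F_{s_0})\to f_0Z_\lambda(\infty)$. Hence $F_t$ has the same limit along $\mathbb T$.

By Lemma 8 and (8), the summand attached to a line of descent changes by a factor $1+o(1)$ over a grid interval. So the convergence holds in continuous time. Linear combinations of countably many such $f$ determine weak convergence of finite measures, and this gives all bounded continuous $f$.

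Now let $\varepsilon<\infty$, and let $\zeta$ be close to $\lambda$ on either side. The terms with $\operatorname{sign}(\zeta-\lambda)(X_u(t)/t-E'_\lambda)\ge\varepsilon$ contribute at most
$$C\exp\big\{\big(E_\zeta-E_\lambda-(\zeta-\lambda)E'_\lambda-\varepsilon|\zeta-\lambda|\big)t\big\}\sum_ue^{\alpha Y_u(t)^2+\zeta X_u(t)-E_\zeta t}.$$
The sum converges by the first part and the exponent is negative, so these terms vanish, as in [9]. Finally, for $f=1$ the constant $f_0$ tends to infinity as $\alpha\uparrow\psi^+$. This gives the last assertion by monotonicity. □

## 7. Proof of Theorem 3. The boundary

Here $\kappa>0$ and $\Delta=0$, so that $\Lambda=\Theta>0$.

### 7.1. *The limiting cluster*

Let $\mathcal B$ be a planar binary branching Brownian motion with branching rate $r$, drift $(0,-\theta)$, and independent coordinates of variances $a$ and $4\theta$. Let $S$ be a planar Brownian motion with the same variances and drift $(-a\lambda,-2\mu)$. It starts at $(-e_1,e_2)$, where $e_1$ and $e_2$ are independent exponential variables of rates $|\lambda|$ and $\psi^+$.

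At each point $v$ of a Poisson process of rate $2r$ on $(0,\infty)$, start a copy of $\mathcal B$ at $S_v$ and run it for time $v$. Let $F_\infty$ be one plus the number of resulting particles in $(-\infty,0]\times[0,\infty)$. If $\gamma=0$, the first coordinate is omitted throughout. Define
$$\vartheta:=E(1/F_\infty).$$
The sum of $e^{\lambda x_1+\psi^+x_2}$ over the particles of $\mathcal B$ is a martingale. So, given $S$, the copy started at $v$ contributes at most $e^{\lambda S^1_v+\psi^+S^2_v}$ on average. This decays exponentially in $v$. Hence $F_\infty<\infty$ almost surely, and $\vartheta>0$.

### 7.2. *A hitting estimate*

Fix $\varepsilon\in(0,1)$ and let $s_0=T^{1/4}$. Take times $t_1<\dots<t_n$ in $[T,2T]$ with gaps at least $T^{\varepsilon-1}$. For $g_0\in\{0,1\}$ and $h=O(\log T)$, put
$$F_i:=F\big(t_i;\ \gamma t_i+g_0,\ \sqrt{\kappa^2t_i+h}\big),$$
with mean function $m_i$. Since $\Delta=0$, all the $F_i$ have the same $M=e^{\lambda g_0-\psi^+h}$. For $u\in N_{s_0}$, let $P_u$ be the conditional probability, given $\mathcal F_{s_0}$, that some $F_i$ counts a descendant of $u$.

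**LEMMA 11.** *On the event that $|X_u(s_0)|+Y_u(s_0)^2\le C_0s_0$ for all $u\in N_{s_0}$,*
$$\sum_uP_u=(\vartheta+o(1))\,C_*MZ_\lambda(s_0)\sum_it_i^{-d/2}+O(\mathcal R).$$
*The $o(1)$ is bounded by a deterministic quantity tending to zero, and $\mathcal R\ge0$ is $\mathcal F_{s_0}$-measurable with $E\mathcal R\le Ce^{-cs_0}$.*

PROOF. Let $F_i^u$ count descendants of $u$, and let $\tilde P$ be the $F_i^u$-biased law. Decomposing according to the first nonzero count,
$$P_u=\sum_im_i(s_0,u)\,\tilde E\chi_i,\qquad\chi_i:=\mathbf 1_{\{F_1^u=\dots=F^u_{i-1}=0\}}/F^u_i.$$
By (12), it is enough to show that $\tilde E\chi_i=\vartheta+o(1)$ uniformly, apart from errors that can be collected in $\mathcal R$. Write $t=t_i$, let $g,k$ be the thresholds of $F_i$, and let $(x_0,y_0)$ be the state of $u$.

*Step 1: early subtrees.* The $\tilde P$-probability that a subtree born before time $T/2$ contributes to some $F_j$ is at most $\tilde E\int_{s_0}^{T/2}2R(\sum_jm_j)^q\,ds$. Multiply this by $m_i(s_0,u)$, sum over $u$ and $i$, and call the result $\mathcal R$. By (7), (14) and (15),
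$$E\mathcal R\le2\int_{s_0}^{T/2}E\sum_{N_s}R\Big(\sum_jm_j\Big)^pds\le C(nM)^pe^{-cs_0}.$$
This has the required form, since $nM$ is at most a power of $T$.

*Step 2: reversing the spine.* Fix $\bar\tau\le t-T/2$, and note that $t-T/2\le3t/4$. For $\tau\le\bar\tau$ put $\hat\eta_\tau:=\eta_{t-\tau}$ and $\hat\xi_\tau:=\xi_t-\xi_{t-\tau}$.

Define a reference law $\mathbb P^*$ as follows. The variable $z=\hat\eta_0$ has density proportional to $e^{-\psi^+z^2}\mathbf 1_{\{z\ge k\}}$. Given $z$, the pair $(\hat\xi,\hat\eta)$ solves (5) from $(0,z)$. If $\gamma>0$, the overshoot $e_1:=-\xi_t-g$ is an independent exponential variable of rate $|\lambda|$.

Under $\tilde P$, the spine has law $\mathbb P$ reweighted by $e^{-\lambda\xi_t-\psi^-\eta_t^2}\mathbf 1_{\{\xi_t\le-g,\,\eta_t\ge k\}}$, and (12) gives the normalizing constant. Put $t_*:=t-\bar\tau-s_0\ge t/5$. By reversibility of $\eta$, the $\tilde P$-law of the variables above has the following density with respect to $\mathbb P^*$ when $\gamma>0$:
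$$(1+o(1))\,\frac{\mathsf p_{t_*}(y_0,\hat\eta_{\bar\tau})}{\mathsf p_\infty(\hat\eta_{\bar\tau})}\cdot\sigma\sqrt{2\pi t}\;\nu_{t_*}\big(-g-e_1-x_0-\hat\xi_{\bar\tau}\mid y_0,\hat\eta_{\bar\tau}\big).\tag{17}$$
When $\gamma=0$, the part after the dot is replaced by $2\int_{-\infty}^{-g}\nu_{t_*}(x-x_0-\hat\xi_{\bar\tau}\mid y_0,\hat\eta_{\bar\tau})\,dx$.

By (9) and Lemma 9, this density is bounded in $L^2(\mathbb P^*)$. So events of small $\mathbb P^*$-probability have uniformly small $\tilde P$-probability. If $\bar\tau=O(1/t)$, the same two results show that the density tends to $1$ in probability.

*Step 3: intermediate subtrees.* Take $\bar\tau=t-T/2$. Write $L(s)$ for the value of $L$ on the spine, and put $I_\tau:=\int_0^\tau\hat\eta^2$. Under $\mathbb P^*$, Itô's formula gives
$$L(t-\tau)-L(t)=-(2\mu\psi^++a\lambda^2)I_\tau+(\theta\psi^++E_\lambda)\tau+\mathcal M_\tau,$$
where $\mathcal M$ is a martingale whose bracket is a constant multiple of $I$.

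We have $\hat\eta_\tau=ze^{-\mu\tau}+\zeta_\tau$, with $\zeta$ an Ornstein–Uhlenbeck process started at $0$, and $z^2/t\to\kappa^2$ in probability. Expanding the square and applying the ergodic theorem to $\zeta$ gives
$$I_\tau=\frac{\kappa^2t}{2\mu}(1-e^{-2\mu\tau})+\frac{\theta\tau}{2\mu}+o\big(t(\tau\wedge1)\big),$$
uniformly for $\tau\le t$, in probability. Since $\Lambda=\Theta$, the drift terms above sum to
$$-\Theta\{t(1-e^{-2\mu\tau})-\tau\}+o\big(t(\tau\wedge1)\big)\le-ct(\tau\wedge1)\qquad(\tau\le3t/4).$$
For each $\delta>0$, the variable $\sup_\tau(\mathcal M_\tau-\delta I_\tau)$ has an exponential tail. The variable $\log M+L(t)=\lambda(\xi_t+g)+\psi^+(z^2-k^2)$ is tight.

It follows, using Step 2, that for every $\delta'>0$ there is $K$ such that, for large $T$, the event
$$Me^{L(t-\tau)}\le Ke^{-ct(\tau\wedge1)}\quad\text{and}\quad R(\eta_{t-\tau})\le Kt\qquad\text{for all }\tau\le\bar\tau\tag{18}$$
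has $\tilde P$-probability at least $1-\delta'$.

Condition on a spine satisfying (18), and apply (13). Subtrees born between $T/2$ and $t-A/(\kappa^2t)$ contribute on average at most $CK^2e^{-cA}+o(1)$ to $F_i^u$. Subtrees born after $T/2$ contribute on average at most $CK^2nT^2e^{-cT^\varepsilon}=o(1)$ to $\sum_{j<i}F_j^u$, because they must be born before $t-T^{\varepsilon-1}$. The spine itself is not counted by $F_j$ for $j<i$, since that would require $Me^{L(t_j)}\ge1$.

*Step 4: late subtrees.* Take $\bar\tau=A/(\kappa^2t)$. Use the coordinates $(X+g,Y^2-k^2)$ and speed up time by the factor $\kappa^2t$. We have
$$d(Y^2)=2\sqrt\theta\,Y\,dB+\theta(1-Y^2)\,ds,$$
and $Y^2/(\kappa^2t)\to1$ locally uniformly in the new coordinates. So the drifts, variances and branching rate of the subtrees converge locally uniformly to those of $\mathcal B$.

By Step 2, the reversed spine converges in law to $S$, and its immigration rate converges to $2r$. If $\gamma=0$, Lemma 9 shows that $\xi_t+g\to-\infty$ in $\tilde P$-probability, so the spatial constraint disappears.

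The limiting system, restricted to $v\le A$, has finitely many particles, and almost surely none ends on the boundary of the quadrant. Hence the contribution of the spine and these subtrees to $F_i^u$ converges in law to $F_\infty$ restricted to $v\le A$.

All these limits hold along any sequence of admissible $u$ and $i$, and so they are uniform. Let $T\to\infty$, then $A\to\infty$, and then $\delta'\to0$. □

### 7.3. *Completion of the proof*

By the branching property,
$$P(F_1=\dots=F_n=0\mid\mathcal F_{s_0})=\prod_u(1-P_u)\le\exp\Big(-\sum_uP_u\Big).\tag{19}$$
Almost surely, for all large $T\in\mathbb T$, the event in Lemma 11 holds, $\mathcal R\le1$ and $Z_\lambda(s_0)\ge1/\log T$. We use (19) on this $\mathcal F_{s_0}$-measurable event.

*Part* (i). Take $n=1$, $t_1=T$, $g_0=0$ and $\psi^+h=h'-\frac d2\log T$. Lemma 11 gives $\sum_uP_u\to\vartheta C_*Z_\lambda(\infty)e^{-h'}$ in probability. By (14) and (15), $E\sum_uP_u^p\to0$, so $\max_uP_u\to0$ in probability. The product in (19) therefore converges, and bounded convergence gives (i).

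*The lower limit in* (ii). Part (i) shows that the lower limit is at most $-d/2$. For the converse, take $n=1$, $t_1=T\in\mathbb T$, $g_0=1$ and $\psi^+h=-(\frac d2+\varepsilon)\log T$. Then (19) is at most $\exp(-T^{\varepsilon/2})$ for large $T$, which is summable over $\mathbb T$. So $F_1\ge1$ eventually along $\mathbb T$. By Lemma 8 and (8), $H_t\ge h-1$ throughout the following grid interval.

*The upper limit in* (ii). For integer $T$, take $n\asymp T^{2-\varepsilon}$ times, $g_0=0$ and $\psi^+h=(2-\frac d2-2\varepsilon)\log T$. Again (19) is at most $\exp(-T^{\varepsilon/2})$. So the upper limit is at least $2-d/2$.

For the converse, let $\psi^+h=(2-\frac d2+\varepsilon)\log T$. Let $\varsigma$ be the first time $s\in[T,T+1]$ at which some particle satisfies
$$X\le-\gamma s,\qquad Y>0,\qquad\kappa^2s+h\le Y^2\le2C_0T.$$
Follow one line of descent from that particle for time $1/T$. The drifts and variance rates of $X$ and $Y^2$ are $O(T)$. So, for a large constant $K$, with probability at least $1/2$ neither coordinate moves by more than $K-1$. The strong Markov property and (12) give
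$$\frac{P(\varsigma<\infty)}{2T}\le\int_T^{T+2}EF\big(s;\gamma s-K,\sqrt{\kappa^2s+h-K}\big)\,ds\le CT^{-d/2}e^{-\psi^+h}.$$
Thus $P(\varsigma<\infty)\le CT^{-1-\varepsilon}$. The Borel–Cantelli lemma and (8) complete the proof of (ii).

*Part* (iii). Since $-d/2<0<2-d/2$, the region is empty at arbitrarily large times and occupied at arbitrarily large times. The upper limit is at most $0$ by Theorem 1, applied with $\kappa'\uparrow\kappa$. □

## 8. Proof of Theorem 4. The critical temperature

Now $\beta(1/4)=0$, and for $\psi=1/4$ the type of the spine is a Brownian motion of variance $\theta$.

### 8.1. *Upper bound*

Fix $\varepsilon>0$ and put $\bar E:=E_c+2\varepsilon$ and $\bar\gamma:=\frac43\sqrt a\,\bar E$. For $|x|<\bar\gamma s^{3/2}$, define
$$j:=J\big(x/(\bar\gamma s^{3/2})\big),\qquad\Gamma(s,x):=\bar Es\,j^2.$$
Implicit differentiation gives $\Gamma_x=j/(\sqrt{as}\,(1-j^2))$ and $\Gamma_s=-2\bar Ej^2/(1-j^2)$. Hence
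$$\Gamma_s+2a(\bar Es-\Gamma)\Gamma_x^2=0.\tag{20}$$
Let
$$\Phi(s,x,y):=\exp\{y^2/4+\Gamma(s,x)-(\bar E-\varepsilon)s\},\qquad\mathcal D:=\{|x|<\bar\gamma s^{3/2},\ \Phi<1\}.$$
On $\mathcal D$ we have $j^2\le1-\varepsilon/\bar E$, so $|\Gamma_{xx}|\le Cs^{-2}$. We also have $y^2\le4(\bar Es-\Gamma)$ there. If $\mathcal A$ is the one-particle generator, (20) therefore gives
$$\frac{(\partial_s+\mathcal A+R)\Phi}\Phi=-\varepsilon+\Gamma_s+\frac a2y^2(\Gamma_x^2+\Gamma_{xx})\le-\varepsilon+\frac Cs\qquad\text{on }\mathcal D.$$

Start the clock at a large value $s_1$, so that $s=s_1+t$, and freeze particles when they leave $\mathcal D$. Then $\sum_u\Phi$ is a nonnegative supermartingale, to which each frozen particle contributes $1$. So the probability that any particle leaves $\mathcal D$ is at most $\Phi(s_1,x,y)$, which tends to $0$ as $s_1\to\infty$.

If no particle leaves, then $\sum_u\Phi$ is bounded in $t$. The count in (i) is then eventually zero if $\gamma\ge\bar\gamma$, and otherwise it is at most
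$$\exp\big\{\big(\bar E(1-J(\gamma/\bar\gamma)^2)-\kappa^2/4+o(1)\big)t\big\}.$$
Letting $\varepsilon\to0$ proves the upper bound, including eventual emptiness when $\Delta_c<0$.

### 8.2. *Lower bound*

Suppose that $\Delta_c(\gamma,\kappa)>0$. Choose $j\in(0,1)$ slightly larger than $J(\gamma/\gamma_c)$, and $\kappa'$ slightly larger than $\kappa$, so that $D:=E_c(1-j^2)-\kappa'^2/4>0$. Put $A:=\sqrt{E_c}(1+j^2)/j$. For $v\in[0,1]$, let $\omega(v)$ be the smaller root of $A\omega-\omega^2=E_cv$, and define
$$\bar y:=2\sqrt{\omega(A-2\omega)},\qquad\ell:=\frac{\sqrt{E_c/a}}{A-2\omega}.$$
These functions are continuous, $\bar y(0)=0$ and $\omega(1)=j\sqrt{E_c}$. Using $dv=(A-2\omega)\,d\omega/E_c$, we find
$$\frac a2\int_0^v\ell^2\bar y^2=\omega(v)^2,\qquad\frac{\bar y(v)^2}4+\omega(v)^2=E_cv,\qquad a\int_0^1\ell\bar y^2=\gamma_c\frac{3j-j^3}2>\gamma.$$
Lower $\bar y$ continuously on a short final interval so that it ends at $\kappa'$. We then have
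$$U(v):=\frac{\bar y(v)^2}4+\frac a2\int_0^v\ell^2\bar y^2-E_cv\le0,\qquad U(1)\le-D,\qquad\gamma':=a\int_0^1\ell\bar y^2>\gamma.$$

Run the spine for time $T$ from a type in $[-1,1]$, with $\psi=1/4$ and $\lambda(s)=-T^{-1/2}\ell(s/T)$. Fix $\delta>0$. By Brownian scaling and the support theorem, the event $\sup_v|T^{-1/2}\eta_{Tv}-\bar y(v)|<\delta$ has probability bounded below as $T\to\infty$.

The martingale parts of $\xi$ and $\int\lambda\,d\xi$ are of order $T$ and $\sqrt T$ in probability. So, with probability bounded below, we also have
$$\xi_T-\xi_0\le-(\gamma'-C\delta)T^{3/2},\qquad V(Tv)\le(U(v)+C\delta)T\quad(0\le v\le1).$$
By Lemma 7, with probability at least $e^{-C\delta T}$ there are at least $e^{(D-C\delta)T}$ particles at time $T$ with this displacement and with type at least $(\kappa'-\delta)\sqrt T$.

It remains to supply many independent attempts. Thinning the births embeds in our process a high temperature process with $r/2$ in place of $r$. Theorem 2, with $\lambda=0$, shows that almost surely, for all large $s$, at least $e^{c_0s}$ particles have $|Y|\le1$ and $|X|\le s$, for some $c_0>0$.

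Take $s=\varepsilon t$ and $T=(1-\varepsilon)t$. Choose $\varepsilon$ small, and then $\delta$ so small that $C\delta<c_0\varepsilon/2$. Given these particles, all attempts fail with probability at most $\exp(-e^{c_0\varepsilon t/2})$, which is summable over $\mathbb T$. The target regions lie inside the required one with room to spare, so Lemma 8 extends the bound to all large $t$. Since $D$ can be taken arbitrarily close to $\Delta_c(\gamma,\kappa)$, this proves (i).

### 8.3. *Proof of part* (ii)

If $\kappa^2<4E_c$, the result follows by sandwiching $N_t(\gamma,\kappa)$ between the counts of part (i) with spatial parameters $0$ and $\gamma'$, and letting $\gamma'\downarrow0$.

Otherwise $N_t(\gamma,\kappa)\le Z(t):=\sum_ue^{Y_u(t)^2/4-E_ct}$, which is a martingale. By (6) and the law of the iterated logarithm,
$$E\big(Z(t);\ \sup_sZ(s)\le K\big)\le Z(0)\,\mathbb P\big(\eta_s^2/4-E_cs\le\log K\text{ for all }s\le t\big)\to0.$$
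Fatou's lemma gives $Z(\infty)=0$ almost surely, so the region is eventually empty. □

## 9. Proof of Theorem 5. Low temperatures

We will use the identities $b=4\theta\psi_*-\theta$ and
$$\beta(\psi)=b\psi+2\theta(\psi-\psi_*)^2.\tag{21}$$

### 9.1. *The extreme types*

The martingale with $\psi=\psi_*$ and $\lambda=0$ is almost surely bounded. By (4), there is a random $K$ such that
$$Y_u(s)^2\le K(1+s)+b\int_0^sY_u^2\qquad\text{for all }u\text{ and }s.$$
Gronwall's lemma gives $\max_uY_u(s)^2=O(e^{bs})$. So $W_\pm$, defined for now as upper limits, are finite.

Let $\mathcal A_\pm(w)$ be the event that, for some $\delta>0$ and all large $s$, at least $\exp(\delta e^{3bs/4})$ particles satisfy
$$\pm Y_u(s)\ge\sqrt w\,e^{bs/2},\qquad|X_u(s)|\le\delta^{-1}e^{2bs/3}.$$

**LEMMA 12.** *For $\varepsilon\in(0,1)$ there are $y_\varepsilon,c>0$ such that $P^{x,y}(\mathcal A_+((1-\varepsilon)y^2))\ge c$ for all $x$ and all $y\ge y_\varepsilon$.*

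PROOF. Take $\lambda=0$ and $\psi(s)=\psi_*-\varepsilon'(1+s)^{-2}$, with $\varepsilon'$ small. Solving (5) gives $\eta_s=\Phi_s(y+\sqrt\theta\int_0^s\Phi^{-1}dB)$, where $e^{-2\theta\varepsilon'}\le\Phi_se^{-bs/2}\le1$. The stochastic integral is bounded in $L^2$. So for large $y$, with probability at least $3/4$,
$$\sqrt{1-\varepsilon}\,y\le e^{-bs/2}\eta_s\le2y\qquad\text{for all }s.\tag{22}$$

Put $I_s:=\int_0^s\eta^2$. By Itô's formula,
$$V(s)=\mathcal M_s-\int_0^s(r-2\theta\psi^2)\eta^2dv-\rho s\le\mathcal M_s-c(1+s)^{-2}I_s-\rho s.$$
Both $\mathcal M$ and $\xi-x$ are martingales with brackets at most $CI$. By time change, for a large constant $K$, with probability at least $3/4$ both are bounded by $K+I_s^{2/3}$ at all times. On (22) we have $(1+s)^2\le C(1+I_s)^{1/4}$. Hence, with probability at least $1/2$, the spine satisfies (22) and
$$|\xi_s-x|\le K+I_s^{2/3},\qquad V(s)\le K'-cI_s^{3/4}-\rho s\qquad\text{for all }s,\tag{23}$$
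with constants independent of $x$ and $y$.

Let $S_t$ be the sum of $e^{V_u(t)}$ over the particles obeying (22) and (23) up to time $t$. It is a supermartingale with mean at least $1/2$. Since $R\,ds=r\,dI+\rho\,ds$, Lemma 7 gives $ES_t^2\le C$. So its limit is positive with probability at least $1/(4C)$. On that event, (23) forces at least $\exp(\delta e^{3bs/4})$ particles to contribute at each large time $s$. □

Along a fixed line of descent, the type returns to $y_\varepsilon$ at arbitrarily large stopping times. Lemma 12 and Lévy's zero–one law therefore give $W_+>0$ almost surely.

On $\{W_+>w\}$ there are arbitrarily large stopping times $\varsigma$ at which some particle has type at least $\sqrt w\,e^{b\varsigma/2}$. At each of them, $\mathcal A_+((1-\varepsilon)w)$ has conditional probability at least $c$. So this event holds almost surely on $\{W_+>w\}$. By symmetry, we conclude that
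$$\text{almost surely, }\mathcal A_\pm(w)\text{ holds for every }w\in(0,W_\pm).\tag{24}$$
In particular, $W_\pm$ are limits.

### 9.2. *Lower bound*

We consider two cases. In the first, $K=0$, $y>0$, $\tau':=\tau_0$ and $\varepsilon_K:=0$. In the second, $K$ is large, $y$ has either sign, $\tau':=\tau_K+1/K$, and $\varepsilon_K$ is a suitable constant multiple of $1/K$.

**LEMMA 13.** *Let $|y|$ be large and $|x|\le|y|^{7/5}$. With $P^{x,y}$-probability at least $e^{-C|y|}$, at every time in $[\tau',\tau'+1]$ at least $\exp\{(\psi_*-\varepsilon_K)y^2-C|y|\}$ particles satisfy $Y\ge c|y|$ and $X\le-c|y|^{3/2}$. The constants $c,C$ may depend on $K$.*

PROOF. Take $\lambda=-|y|^{-1/2}$, and let $\psi$ solve $\dot\psi=-\beta(\psi)$ with $\psi(0)=\psi_*$. It reaches $-K$ at time $\tau_K$. The mean of $\eta_s$ is $y\Phi_s$, and differentiation shows that $\beta(\psi)\Phi^2$ is constant. Thus $\Phi_s^2=b\psi_*/\beta(\psi(s))$.

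With probability at least $1/2$, uniformly on $[0,\tau_K]$,
$$\eta_s=y\Phi_s+O(1),\qquad\xi_s=x+a\lambda\int_0^s\eta^2+O(|y|).$$
On this event, (4) gives $V(s)=y^2(\psi\Phi^2-\psi_*)+O(|y|)$. By (21), $\psi\Phi^2\le\psi_*$ throughout, and $\psi\Phi^2\le0$ at time $\tau_K$. Lemma 7 gives, with probability at least $e^{-C|y|}$, at least $\exp(\psi_*y^2-C|y|)$ particles at time $\tau_K$ with $Y=y\Phi_{\tau_K}+O(1)$ and $X\le-c|y|^{3/2}$.

Follow one line of descent from each of them. In the first case, each line stays in the required region for unit time with probability at least $1/2$, after reducing $c$.

In the second case, $\Phi_{\tau_K}=O(1/K)$. By the Gaussian transition density, each line reaches $[|y|/K,2|y|/K]$ after time $1/K$ with probability at least $\exp(-O(y^2/K))$, where the implied constant does not depend on $K$. Given this, with probability tending to one, its position moves by $o(|y|^{3/2})$ and it stays in the required region for a further unit of time.

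The lines are independent, so Chebyshev's inequality completes the proof. □

Fix $h\in(0,1)$. Take $w<W_+$ in the first case and $w<\bar W$ in the second. By (24), for all large $s\in h\mathbb N$ there are at least $\exp(e^{2bs/3})$ particles to which Lemma 13 applies, with $\sqrt w\,e^{bs/2}\le|y|\le se^{bs/2}$. The conditional probability that all of them fail is at most $\exp\{-\exp(e^{2bs/3}-Cse^{bs/2})\}$, which is summable. Hence, for $t\in[s+\tau',s+\tau'+h]$ and large $s$,
$$\log N_t(\gamma,\kappa)\ge(\psi_*-\varepsilon_K-o(1))\,w\,e^{b(t-\tau'-h)}.$$
Let $h\to0$, let $w$ increase to its bound, and in the second case let $K\to\infty$. This proves the lower bound.

### 9.3. *Upper bound*

Fix large $K$ and $T_0$, and a small $h$ with $T_0\in h\mathbb N$. Let $t'\in h\mathbb N$ and $t\in[t'-h,t']$. We use (4) with $\lambda=0$ and the following functions.

- The function $\psi^\circ$ equals $\psi_*$ until time $t'-\tau_0$. It then solves $\dot\psi=-\beta(\psi)$, reaching $0$ at time $t'$.
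- For $s\in h\mathbb N\cap[t'-T_0,t']$, the function $\psi^s$ equals $\psi_*$ until time $s-\tau_K$. It then solves the same equation, reaching $-K$ at time $s$. It stays at $-K$ until the first zero of $Y$ after $s$, and agrees with $\psi^\circ$ from then on.

There are boundedly many of these supermartingales for each $t'$. By the maximal inequality and the Borel–Cantelli lemma, almost surely, for all large $t'$, each of them stays below $e^{t'}$ on $[0,t']$.

The coefficient $\dot\psi+\beta(\psi)$ in (4) equals $b\psi_*$ while $\psi=\psi_*$. It vanishes while $\psi$ follows the differential equation, and it equals $\beta(-K)$ while $\psi$ is held at $-K$. Consider a particle with $Y_u(t)\ge0$.

If its type has no zero in $[t'-T_0,t]$, use $\psi^\circ$. Since $\psi^\circ(t)\ge0$,
$$-V_u(t)\le\psi_*\big\{\bar We^{b(t'-T_0)}+W_+e^{b(t'-\tau_0)}\big\}+o(e^{bt'}).$$

Otherwise its last zero lies in some interval $[s,s+h]$, and its type is positive afterwards. Using $\psi^s$,
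$$-V_u(t)\le\psi_*\big\{\bar We^{b(s-\tau_K)}+W_+(e^{b(t'-\tau_0)}-e^{bs})_+\big\}+(C_Kh\bar W+o(1))e^{bt'}.$$
The last expression in braces is at most $e^{bt'}\max\{W_+e^{-b\tau_0},\bar We^{-b\tau_K}\}$, as one sees by separating the cases $s\le t'-\tau_0$ and $s>t'-\tau_0$.

The number of particles in each class is at most $\exp\{t'+\max_u(-V_u(t))\}$. Summing over the classes,
$$\limsup_{t\to\infty}e^{-bt}\log N_t(\gamma,\kappa)\le e^{bh}\Big(\psi_*\max\{W_+e^{-b\tau_0},\bar We^{-b\tau_K}\}+\psi_*\bar We^{-bT_0}+C_Kh\bar W\Big).$$
Let $h\to0$, and then $K,T_0\to\infty$. □

## REFERENCES

[1] Berestycki, J., Brunet, É., Cortines, A. and Mallein, B. A simple backward construction of branching Brownian motion with large displacement and applications. arXiv:1810.05809.

[2] Berestycki, J., Brunet, É., Harris, J. W. and Harris, S. C. The almost-sure population growth rate in branching Brownian motion with a quadratic breeding potential. arXiv:0912.1360.

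[3] Berestycki, J., Brunet, É., Harris, J. W., Harris, S. C. and Roberts, M. I. Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. arXiv:1203.0513.

[4] Berestycki, N., Mouhot, C. and Raoul, G. Existence of self-accelerating fronts for a non-local reaction-diffusion equations. arXiv:1512.00903.

[5] Biggins, J. D. (1992). Uniform convergence of martingales in the branching random walk. *Ann. Probab.* **20** 137–151.

[6] Bouin, E., Henderson, C. and Ryzhik, L. Super-linear spreading in local and non-local cane toads equations. arXiv:1512.07793.

[7] Bovier, A. and Hartung, L. The extremal process of two-speed branching Brownian motion. arXiv:1308.1868.

[8] Engländer, J., Harris, S. C. and Kyprianou, A. E. Strong law of large numbers for branching diffusions. arXiv:0709.0272.

[9] Git, Y., Harris, J. W. and Harris, S. C. (2007). Exponential growth rates in a typed branching diffusion. *Ann. Appl. Probab.* **17** 609–653.

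[10] Glenz, C., Kistler, N. and Schmidt, M. A. (2018). High points of branching Brownian motion and McKean's martingale in the Bovier–Hartung extremal process. *Electron. Commun. Probab.* **23**.

[11] Hardy, R. and Harris, S. C. (2009). A spine approach to branching diffusions with applications to $L^p$-convergence of martingales. *Séminaire de Probabilités XLII. Lecture Notes in Math.* **1979** 281–330.

[12] Harris, S. C. (2000). Convergence of a "Gibbs–Boltzmann" random measure for a typed branching diffusion. *Séminaire de Probabilités XXXIV. Lecture Notes in Math.* **1729** 239–256.

[13] Harris, S. C. and Roberts, M. I. (2017). The many-to-few lemma and multiple spines. *Ann. Inst. Henri Poincaré Probab. Stat.* **53** 226–242.

[14] Harris, S. C. and Williams, D. (1996). Large deviations and martingales for a typed branching diffusion. I. *Astérisque* **236** 133–154.

[15] Harris, J. W. and Harris, S. C. (2009). Branching Brownian motion with an inhomogeneous breeding potential. *Ann. Inst. Henri Poincaré Probab. Stat.* **45** 793–801.

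[16] Hu, Y. and Shi, Z. (2009). Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. *Ann. Probab.* **37** 742–789.

[17] von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.
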